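\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}

\title[Almost Lipschitz distance distortion]{Almost Lipschitz distance distortion in Ricci flows with bounded scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that distances in a non-collapsed Ricci flow with bounded scalar curvature are uniformly H\"older continuous in time with every exponent less than $1$, away from the initial time. The exponent known so far was $\frac12$. Examples show that the estimate fails at the initial time and fails without non-collapsing.
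\end{abstract}

\maketitle

\section{Introduction}
Our main result raises the exponent in the distance distortion theorem of Bamler and Zhang \cite{BZ2} from $\frac12$ to any $\alpha<1$, under the same hypotheses.

\begin{Theorem}\label{Thm:main}
Given $n\ge2$, $0<A<\infty$ and $0<\alpha<1$, one can find $C=C(n,A,\alpha)<\infty$ with the following property.

Suppose that $(M^n,(g_t)_{t\in[0,1]})$ is a Ricci flow on a closed connected manifold with
\begin{equation}\label{eq:hyp}
\nu[g_0,1+A^{-1}]\ge-A,\qquad |R|\le R_0\le A .
\end{equation}
For $0\le t_1\le t_2\le1$ put $\theta=\sqrt{R_0}\,(\sqrt{t_2}-\sqrt{t_1})$ and $\omega=\theta^\alpha$. Then the distance $d_t=d_t(x,y)$ between any two points satisfies
\begin{gather}
|d_{t_2}-d_{t_1}|\le C\omega\big(\min\{d_{t_1},d_{t_2}\}+\sqrt{t_2}\big),\label{eq:main1}\\
d_{t_2}\ge d_{t_1}-C\omega\sqrt{t_2}-C\sqrt{\omega\,(t_2-t_1)}.\label{eq:main2}
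\end{gather}
Thus, when $t_2\ge t_0>0$ and $\min\{d_{t_1},d_{t_2}\}\le D$,
\[ |d_{t_2}-d_{t_1}|\le C(n,A,\alpha,t_0,D)\,\big(\sqrt{R_0}\,(t_2-t_1)\big)^\alpha . \]
\end{Theorem}

Here $\nu[g,\tau]=\inf_{0<\tau'<\tau}\mu[g,\tau']$, where $\mu$ is Perelman's entropy. Assuming \eqref{eq:hyp}, Bamler and Zhang \cite[Theorem 1.1]{BZ2} proved
\begin{equation}\label{eq:BZ}
d_{t_1}-C\sqrt{t_2-t_1}\le d_{t_2}\le e^{C\sqrt{R_0(t_2-t_1)}}d_{t_1}+C\sqrt{t_2-t_1}.
\end{equation}
Li, Qu, Song and Wu \cite{LQSW} recently extended \eqref{eq:BZ} to complete flows with no entropy bound, again with exponent $\frac12$. The shrinking sphere shows that no exponent above $1$ is possible. Up to the initial time, \eqref{eq:main2} gives $d_{t_2}\ge d_{t_1}-C(t_2-t_1)^\beta$ for every $\beta<\frac34$, with no restriction on the distance. For $t_1=0$ the coefficient of $d_{t_1}$ in \eqref{eq:BZ} remains slightly better than the one in \eqref{eq:main1}.

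Singularities with bounded scalar curvature exist in high dimensions \cite{OAI}. Rescaling $[0,t']$ to $[0,1]$ and letting $t'\nearrow T$, we get a rate of convergence at such a singularity.

\begin{Corollary}
If a Ricci flow on a closed connected manifold has bounded scalar curvature on $[0,T)$, $T<\infty$, then its limiting pseudometric $d_T$ satisfies $\sup_{M\times M}|d_t-d_T|=O((T-t)^\alpha)$ for every $\alpha<1$.
\end{Corollary}

We do not know whether Theorem \ref{Thm:main} holds with $\alpha=1$. We have two partial results in this direction. Let $r_{\Rm}(x,t)$ be the supremum of all $\rho$ with $|\Rm|(\cdot,t)<\rho^{-2}$ on $B(x,t,\rho)$.

\begin{Theorem}\label{Thm:end}
Assume \eqref{eq:hyp}. The following statements hold with $C=C(n,A,A')$.

\textup{(a)} Suppose that for all $(x,t)$, $0<\rho^2\le t/2$ and $0<\kappa\le1$,
\begin{equation}\label{eq:V}
\int_{t-\rho^2}^t\big|\{r_{\Rm}(\cdot,s)<\kappa\rho\}\cap B(x,s,\rho)\big|_s\,ds\le A'\kappa^4\rho^{n+2}.
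\end{equation}
Then \eqref{eq:main1} and \eqref{eq:main2} hold with $\omega=\theta\log^3(3+\theta^{-1})$.

\textup{(b)} If $t>0$ and $\int_M|\Rm|^{n/2}dg_t\le A'$, then $|\partial_td_t|\le C\sqrt{R_0}\,(1+d_t/\sqrt t)$ whenever the derivative exists.
\end{Theorem}

A bound of the type \eqref{eq:V} in all dimensions is announced in \cite{Li} as forthcoming work of Fang and Li. Theorem \ref{Thm:main} does not use it. For $n=4$ and $t\ge\frac12$, the integral in (b) is bounded in terms of $A$, $\chi(M)$ and the initial volume \cite[Theorem 1.8]{BZ1}; see also \cite{Si}. So in dimension four distances are Lipschitz in time, with a constant depending on these data.

The restrictions in Theorem \ref{Thm:main} are necessary. In particular, the entropy bound, which can be dropped from \eqref{eq:BZ}, cannot be dropped here.

\begin{Theorem}\label{Thm:ex}
\textup{(a)} For $n\ge3$ there are $A,c>0$ and flows satisfying \eqref{eq:hyp} in which, at arbitrarily small times $t$, one pair of points has $d_t-d_0\ge ct^{1/2}$ and another has $d_0-d_t\ge ct^{3/4}$. Both pairs have $d_0\le1$.

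\textup{(b)} For $n\ge5$ and $\alpha>\frac{35}{36}$, the quotient $|d_{t_2}-d_{t_1}|/(t_2-t_1)^\alpha$ is unbounded among closed Ricci flows on $[0,1]$ with $|R|\le1$, times $\frac12\le t_1<t_2\le1$ and pairs with $d_{t_1}\le1$.
\end{Theorem}

The proof of Theorem \ref{Thm:main} combines two estimates. The first bounds $\Ric(v,v)$ by the $L^2$-norms of the Hessians of solutions of the heat equation whose gradients are close to $v$. The second bounds the \emph{squares} of these norms, integrated along an almost minimizing curve, by the distance distortion. The distortion is thereby controlled by its own square root.

The second estimate is modeled on Colding and Naber \cite{CN}. Heat flows of distance functions and the bound \eqref{eq:kato} below are used as in \cite{BZ2}. Almost minimizing curves that avoid high curvature were constructed, by a different method, by Bamler \cite{B18}, whose codimension four estimate is our main external input.

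From now on $\eps=\sqrt{R_0}$. We assume $\eps>0$, since otherwise the flow is static. In Sections 2--5 we assume \eqref{eq:hyp}, and $c,C>0$ denote changing constants that depend only on $n$, $A$, and $\alpha$ or $A'$.

\section{Heat kernel and curvature radius bounds}
Let $\square=\partial_t-\Delta$, let $K(x,t;y,s)$ be its heat kernel, and let $d\nu_{x,t;s}=K(x,t;\cdot,s)\,dg_s$. This is a probability measure, and $\frac d{ds}\int f\,d\nu_{x,t;s}=\int\square f\,d\nu_{x,t;s}$. Solutions of $\square u=0$ are called caloric. From $\square R=2|\Ric|^2$ one gets
\begin{equation}\label{eq:kato}
\int_0^t\!\int_M|\Ric|^2d\nu_{x,t;s}\,ds\le\eps^2 .
\end{equation}
Put $r(x,t)=\min\{r_{\Rm}(x,t),\sqrt t\}$, which is $1$-Lipschitz in $x$. Besides \eqref{eq:BZ}, we use the following known results, stated after parabolic rescaling.

\begin{itemize}
\item[(P1)] \cite[Section 2]{BZ2} If $\rho\le\sqrt t$ and $D\ge1$, then $|B(x,t,\rho)|_t\ge c\rho^n$ and $|B(x,t,D\rho)|_t\le Ce^{CD}\rho^n$. Hence $Ce^{CD}$ balls of radius $\rho$ cover $B(x,t,D\rho)$.
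\item[(P2)] \cite[Theorem 1.4]{BZ1} For $t/2\le s<t$,
\[ c\,e^{-Cd_s^2(x,y)/(t-s)}\le(t-s)^{n/2}K(x,t;y,s)\le Ce^{-c\,d_s^2(x,y)/(t-s)}. \]
\item[(P3)] \cite[Theorem 1.5]{BZ1} With $r=r(x,t)$, we have $|\Rm|\le Cr^{-2}$ on $B(x,t,cr)\times[t-cr^2,t]$.
\item[(P4)] \cite[Theorem 1.7]{B18} If $0\le q<4$ and $\rho\le\sqrt t$, then $\int_{B(x,t,\rho)}r^{-q}dg_t\le C_q\rho^{n-q}$.
\item[(P5)] \cite{HN}, \cite[Sections 5, 10]{B20} Let $\rho^2\le t/2$ and $k=K(x,t;\cdot,t-\rho^2)$. Then $\int|\nabla k|^2k^{-1}dg_{t-\rho^2}\le C\rho^{-2}$. There is a uniform $\delta_0\in(0,1)$ such that $r(x,t)\ge\delta_0\rho$ whenever the Nash entropy
\[ \NN_{x,t}(\rho^2)=-\int k\log k\,dg_{t-\rho^2}-\tfrac n2\log(4\pi e\rho^2) \]
is at least $-\delta_0$.
\end{itemize}

Conversely, $\NN_{x,t}(\rho^2)\ge-\delta_0/2$ if $\rho\le c\,r(x,t)$. Indeed, if $\rho/r(x,t)\to0$, the flows rescaled by $\rho^{-1}$ converge to Euclidean space by (P1) and (P3). Their kernels and entropies then converge to the Euclidean ones by (P1) and (P2).

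By (P3) and Shi's estimates, $|\nabla^j\Rm|\le C_jr^{-2-j}$. Testing $\square R=2|\Ric|^2$ with a cutoff function gives $\iint|\Ric|^2\le C\eps^2r^n$ on a neighborhood as in (P3). Interior estimates for the linear equation $\square\Ric=\Rm*\Ric$ now give
\begin{equation}\label{eq:ric}
|\nabla^j\Ric|\le C\eps r^{-1-j}\quad(j\le2),\qquad|\partial_t\Rm|\le C\eps r^{-3}.
\end{equation}
This argument is from \cite{W,BZ1}.

The next lemma contains a Ricci flow version of the gradient estimate of Bakry and Ledoux \cite{BL}. A version of \eqref{eq:comm} with the Lipschitz constant of $u$ in place of $D$ appears in \cite[Lemma 2.1]{LQSW}.

\begin{Lemma}
Let $u$ be smooth and caloric on $[s,t]$, and write $\nu_{t'}=\nu_{x,t;t'}$. Then
\begin{equation}\label{eq:boch}
D^2:=\int|\nabla u|^2d\nu_s-|\nabla u|^2(x,t)=2\int_s^t\!\int|\nabla^2u|^2d\nu_{t'}dt',
\end{equation}
and
\begin{gather}
\Big|\Delta u(x,t)-\int\Delta u\,d\nu_{t'}\Big|\le\sqrt2\,\eps D\qquad(s\le t'\le t),\label{eq:comm}\\
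\big(|\nabla u|^2+c(t-s)(\partial_tu)^2\big)(x,t)\le\int|\nabla u|^2d\nu_s.\label{eq:BL}
\end{gather}
\end{Lemma}

\begin{proof}
We have $\square|\nabla u|^2=-2|\nabla^2u|^2$ and $\square\Delta u=2\langle\Ric,\nabla^2u\rangle$. The first identity gives \eqref{eq:boch}. The second gives \eqref{eq:comm}, by Cauchy--Schwarz and \eqref{eq:kato}. Averaging \eqref{eq:comm} over $t'$ and using \eqref{eq:boch}, we get $|\Delta u|(x,t)\le C((t-s)^{-1/2}+\eps)D$. This implies \eqref{eq:BL}.
\end{proof}

We deduce that the geometry at scale $\rho$ persists for a time of order $\rho/\eps$, rather than $\rho^2$.

\begin{Lemma}\label{Lem:rough}
If $s,t\in[t_1,t_2]$ and $0<t_2\le2t_1$, then, with $\eta=\eps(t_2-t_1)$,
\[ d_t(x,y)\le C\big(d_s(x,y)+\eta\big),\qquad r(x,t)\le C\big(r(x,s)+\eta\big). \]
\end{Lemma}

\begin{proof}
Fix $\rho^2\le t_1/2$. Let $k=K(x,t;\cdot,t-\rho^2)$ and $k'=K(y,t;\cdot,t-\rho^2)$, and integrate with respect to $dg_{t-\rho^2}$. For a fixed $\varphi\in C^\infty(M)$, let $u$ be caloric with $u(\cdot,t-\rho^2)=\varphi$. Then $\frac d{dt}\int\varphi k=\Delta u(x,t)-\int k\Delta\varphi$. So \eqref{eq:comm} gives
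\[ \Big|\int\varphi\,(\partial_tk-Rk)\Big|\le\sqrt2\,\eps\Big(\int|\nabla\varphi|^2k\Big)^{1/2}. \]
At each time, apply this with $\varphi=1$, $\log k$ and $k'$, and also with $k,k'$ exchanged. Using (P5), $k,k'\le C\rho^{-n}$ and $|R|\le C\eps/\rho$, we find
\begin{equation}\label{eq:slow}
|\partial_t\NN_{x,t}(\rho^2)|+|F'(t)|\le C\eps/\rho,\qquad\text{where }F(t)=\rho^n\int kk' .
\end{equation}

Take $\rho=d_s(x,y)+C_1\eta$ with $C_1$ large. If $\rho^2>t_1/2$, then $d_t(x,y)\le C\rho$ by \eqref{eq:BZ}. Otherwise (P1), (P2) and \eqref{eq:BZ} give $F(s)\ge c$, and so $F(t)\ge c/2$ by \eqref{eq:slow}. On the other hand, $F(t)\le C\exp(-c\,d^2_{t-\rho^2}(x,y)/\rho^2)$ by (P2). By \eqref{eq:BZ} we again get $d_t(x,y)\le C\rho$.

For the second claim take $\rho=c\,r(x,t)$, so that $\NN_{x,t}(\rho^2)\ge-\delta_0/2$. Either $\rho\le C_1\eta$, or \eqref{eq:slow} gives $\NN_{x,s}(\rho^2)\ge-\delta_0$ and hence $\rho\le r(x,s)/\delta_0$.
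\end{proof}

In particular, $r$ is comparable to $r(x,t)$ on a two-sided parabolic neighborhood of $(x,t)$ of radius $c\,r(x,t)$. Interior estimates for both the heat equation and its conjugate apply there.

We prove Theorems \ref{Thm:main} and \ref{Thm:end}(a) together. For $X>0$ let $N(X)=\log(3+X)$. For the first theorem set $\Psi(X)=(1+X)^\delta$ with $\delta=(1-\alpha)/8$. For the second set $\Psi=\sqrt N$. In both cases put $\Phi=\Psi^2N^2$. These functions are increasing and at least $1$, and
\begin{equation}\label{eq:Phi}
N\le C\Psi^2,\qquad\Phi(\lambda X)\le C\sqrt\lambda\,\Phi(X)\quad(\lambda\ge1).
\end{equation}
Given a base point $(p,t)$, write
\[ \Gamma_\rho(z,s)=\rho^{-n}e^{-c\,d_s^2(p,z)/\rho^2},\qquad\Gamma(z,s)=\Gamma_{\sqrt{t-s}}(z,s). \]
The constant in the exponent may decrease from one occurrence to the next.

\begin{Lemma}\label{Lem:weights}
\textup{(a)} Let $t/2\le s<t$ and $\rho=\max\{r(p,t),\sqrt{t-s}\}$. Then $\Gamma\le C\Gamma_\rho$ on $\{r(\cdot,s)<c\rho\}$, and $\int r^{-q}\,\Gamma\,dg_s\le C_q\rho^{-q}$ for $0\le q<4$.

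\textup{(b)} For any $\rho^2\le t/2$ and $X\ge1$,
\[ \int_{t-\rho^2}^t\int_{\{r\ge\rho/X^2\}}r^{-4}\,\Gamma_\rho\,dg_s\,ds\le C\rho^{-2}\Psi(X)^2. \]
\end{Lemma}

\begin{proof}
Summing (P4) over the covers in (P1) gives $\int r^{-q}\Gamma_\rho\,dg_s\le C_q\rho^{-q}$.

(a) The first claim is clear if $t-s\ge c\rho^2$. Otherwise $r(p,s)$ is comparable to $\rho$ by Lemma \ref{Lem:rough}. Then $d_s(p,\cdot)\ge c\rho$ on the set in question, and the first claim follows. The second claim follows from the first.

(b) In the first case use $r^{-4}\le(X^2/\rho)^\delta r^{\delta-4}$. In the second case, divide $[t-\rho^2,t]$ into intervals of length $c\rho^2$. At the final time of each choose a maximal $\rho/2$-separated set $\{x_i\}$. By \eqref{eq:BZ}, the balls $B(x_i,s,\rho)$ cover $M$ throughout that interval. By \eqref{eq:BZ} and (P1), the suprema of $\Gamma_\rho$ over these balls have sum at most $C\rho^{-n}$. Thus \eqref{eq:V} gives $\iint_{\{r<\kappa\rho\}}\Gamma_\rho\le C\kappa^4\rho^2$. Now sum over dyadic $\kappa\in[X^{-2},1]$.
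\end{proof}

\section{Ricci curvature in almost splitting directions}
The bound $|\Ric|\le C\eps/r$ improves in those directions in which the flow is close to a product.

\begin{Proposition}\label{Prop:ric}
Let $0<\ell^2\le t/2$ and $\rho_k=2^{-k}\ell$ for $k\ge0$. Let $v\in T_pM$ be a unit vector at time $t$. Suppose that $u_k$ is caloric on $(t-\rho_k^2,t]$ with $|\nabla u_k|\le1$, and put $b_k=(1-\langle\nabla u_k(p,t),v\rangle)^{1/2}$. Then
\[ |\Ric(v,v)|\le\frac{C\eps}\ell+C\eps\,\Psi\Big(\frac\ell{r(p,t)}\Big)\sum_{k:\ \rho_k\ge r(p,t)}\frac{b_k}{\rho_k}. \]
\end{Proposition}

\begin{proof}
By \eqref{eq:ric} we may assume $X:=\ell/r(p,t)\ge1$. Let $m$ be the last index in the sum. Set $s_k=t-\rho_k^2/2$ for $k\le m$, and $s_{m+1}=t$. Write $\nu_s=\nu_{p,t;s}$, $V_k=\nabla u_k$ and
\[ G_k(s)=\int\Ric(V_k,V_k)\,d\nu_s . \]
By \eqref{eq:ric} and Lemma \ref{Lem:weights}(a), $\|\Ric\|_{L^2(\nu_{s_k})}\le C\eps/\rho_k$ for $k\le m$. Moreover $|V_m(p,t)-v|^2\le2b_m^2$ and $\rho_m<2r(p,t)$. Hence
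\begin{equation}\label{eq:ends}
|G_0(s_0)|\le C\eps/\ell,\qquad|G_m(t)-\Ric(v,v)|\le C\eps b_m/\rho_m .
\end{equation}

Next let $k<m$ and $W=\frac12(V_k+V_{k+1})$. The parallelogram law and \eqref{eq:boch} give
\[ \tfrac14\int|V_k-V_{k+1}|^2d\nu_{s_{k+1}}\le1-\int|W|^2d\nu_{s_{k+1}}\le1-|W|^2(p,t)\le b_k^2+b_{k+1}^2. \]
Therefore
\begin{equation}\label{eq:switch}
|G_k(s_{k+1})-G_{k+1}(s_{k+1})|\le C\eps(b_k+b_{k+1})/\rho_k .
\end{equation}

It remains to prove that, for $k\le m$,
\begin{equation}\label{eq:step}
|G_k(s_{k+1})-G_k(s_k)|\le C\eps\big(\Psi(X)b_k+X^{-1}\big)/\rho_k .
\end{equation}
The proposition then follows by adding \eqref{eq:ends}--\eqref{eq:step}, since $\sum_{k\le m}(X\rho_k)^{-1}\le2/\ell$.

Drop the index $k$. In the evolution of $\Ric(V,V)$ the terms quadratic in $\Ric$ cancel, leaving
\[ \square\,\Ric(V,V)=2R_{iajb}R_{ab}V_iV_j-4\nabla_aR_{ij}\nabla_aV_i\,V_j-2R_{ij}\nabla_aV_i\nabla_aV_j . \]
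Up to sign, $R_{iajb}V_j$ equals $(\nabla_i\nabla_a-\nabla_a\nabla_i)V_b$. We substitute this in the first term and integrate by parts once. With $K=K(p,t;\cdot,s)$ we obtain
\begin{equation}\label{eq:G}
|G'(s)|\le C\int\big(|\nabla\Ric|K+|\Ric||\nabla^2u|K+|\Ric||\nabla K|\big)|\nabla^2u|\,dg_s .
\end{equation}

Let $s\in[s_k,s_{k+1})$, and put $\bar r=\min\{r,\rho\}$ and $\hat r=\min\{r,\sqrt{t-s}\}\le\bar r$. Interior estimates give $|\nabla^2u|\le C/\bar r$. Together with (P2) and \eqref{eq:BZ}, they also give $|\nabla^2K|\le C\hat r^{-2}\Gamma$ on the ball of radius $c\hat r$ about any point, where $\hat r$ and $\Gamma$ are evaluated at the center. Since $K\ge0$, Taylor's formula with step $c\hat r\sqrt{K/\Gamma}$ in the direction of $-\nabla K$ yields $|\nabla K|\le C\hat r^{-1}\sqrt{K\Gamma}$. So \eqref{eq:ric} and \eqref{eq:G} give
\begin{equation}\label{eq:G2}
|G'(s)|\le C\eps\int\bar r^{-1}\hat r^{-1}|\nabla^2u|\sqrt{K\Gamma}\,dg_s .
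\end{equation}

On our time interval $\max\{r(p,t),\sqrt{t-s}\}$ is comparable to $\rho$, also when $k=m$. Let $U$ be the part of $M\times[s_k,s_{k+1})$ where $\hat r\ge\rho/X^2$. By Lemma \ref{Lem:weights} and \eqref{eq:Phi},
\[ \iint_U\bar r^{-2}\hat r^{-2}\Gamma\le\iint_U\Big(\bar r^{-4}+\frac{\bar r^{-2}}{t-s}\Big)\Gamma\le C\,\frac{\Psi(X)^2+N(X)}{\rho^2}\le C\,\frac{\Psi(X)^2}{\rho^2}. \]
By \eqref{eq:boch}, $\iint|\nabla^2u|^2K\le\frac12(1-|V|^2(p,t))\le b^2$. So $U$ contributes at most $C\eps\Psi(X)b/\rho$ to the time integral of \eqref{eq:G2}. Its complement contributes at most
\[ C\eps\iint_{U^c}\bar r^{-2}\hat r^{-1}\Gamma\le C\eps\frac{\sqrt\rho}X\iint\bar r^{-2}\big(\bar r^{-3/2}+(t-s)^{-3/4}\big)\Gamma\le\frac{C\eps}{X\rho}. \]
This proves \eqref{eq:step}.
\end{proof}

\section{Proof of Theorem \ref{Thm:main}}
We estimate a quantity slightly larger than the distortion. For a compact time interval $I$, let $|v|_I=\max_{t\in I}|v|_t$ and $d_I=\max_{t\in I}d_t$. A \emph{chain} is a finite succession of piecewise smooth arcs and jumps. An arc $\gamma$ costs $\int|\gamma'|_I$, and a jump from $p$ to $p'$ costs $2d_I(p,p')$. Let $\hat d_I(x,y)$ be the infimum of the costs of chains from $x$ to $y$. This is a metric, and $d_I\le\hat d_I\le2d_I$. Define
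\[ \Omega_I(\ell)=\sup\big\{\hat d_I(x,y)-d_t(x,y)\ :\ t\in I,\ d_t(x,y)\le\ell\big\}. \]
If $s,t\in I$ and $\min\{d_s,d_t\}\le\ell$, then $|d_s-d_t|\le\Omega_I(\ell)$. Subdividing a minimizing geodesic gives
\begin{equation}\label{eq:subadd}
\Omega_I(\ell')\le(1+\ell'/\ell)\,\Omega_I(\ell).
\end{equation}

We first integrate \eqref{eq:BL} along chains. For a fixed metric, arguments of this kind appear in \cite{Ku}.

\begin{Lemma}\label{Lem:st}
Let $u$ be caloric on $I=[s,s+h^2]$ with Lipschitz initial data. Let $q>0$ be continuous on $[0,h]$, with $\int|\nabla u|^2d\nu_{z,s+w^2;s}\le q(w)^2$ for all $z\in M$ and $0<w\le h$. If $L\ge\hat d_I(x,y)$ and $w:[0,L]\to[0,h]$ is Lipschitz, then
\[ u(y,s+w(L)^2)-u(x,s+w(0)^2)\le\int_0^Lq(w)\,(1+Cw'^2)\,d\sigma . \]
\end{Lemma}

\begin{proof}
Put $U(z,w)=u(z,s+w^2)$. Inequality \eqref{eq:BL} extends to Lipschitz data by approximation in $W^{1,2}$. It gives $|\nabla U|^2_{s+w^2}+C_0^{-2}(\partial_wU)^2\le q(w)^2$ for a uniform $C_0$.

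By continuity we may assume $w>0$ and $L>\hat d_I(x,y)$. Parametrize a chain of cost less than $L$ by $[0,L]$, so that $|\gamma'|_I\le1$ on arcs and each jump occupies an interval as long as its cost. Along an arc the derivative of $U$ is at most $q(w)(1+C_0^2w'^2)^{1/2}$. On the interval of a jump from $p$ to $p'$, stay at $p$ until $q(w)$ is smallest, then pass to $p'$ and stay there. This changes $U$ by at most the integral of $q(w)(\frac12+C_0|w'|)$ over that interval. Both integrands are at most $q(w)(1+C_0^2w'^2)$.
\end{proof}

For $I=[s,t]$, let $u_x$ be the caloric function with $u_x(\cdot,s)=d_s(x,\cdot)$. The maximum principle gives $|\nabla u_x|\le1$ and $u_x+u_y\ge d_s(x,y)$. Lemma \ref{Lem:st} with $q=1$, $L=\lambda+\Omega_I(\lambda)$ and $w$ linear gives
\begin{equation}\label{eq:comp}
u_x(z,t)\le\lambda+\Omega_I(\lambda)+C\,\frac{t-s}\lambda\qquad\text{if }d_t(x,z)\le\lambda .
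\end{equation}
This takes the place of Laplacian comparison in the next lemma.

\begin{Lemma}\label{Lem:b}
Let $J=[t-\rho^2,t]$. Let $\gamma:[0,l]\to M$ be a piecewise smooth curve from $x$ to $y$ with unit speed at time $t$ and $l\le d_t(x,y)+E$. Define $u_x$ on $J$ as above and put $b=(1-\langle\nabla u_x(\cdot,t),\gamma'\rangle)^{1/2}$. Then, for measurable $Z\subset[0,l]$,
\[ \int_Zb\,d\sigma\le C\rho\,N(l/\rho)+C\sqrt{|Z|\,(E+\Omega_J(l))}. \]
\end{Lemma}

\begin{proof}
Let $F=E+3\Omega_J(l)$ and $0<\lambda\le l/2$. We have $u_x\ge l-E-\Omega_J(l)-u_y$. Applying \eqref{eq:comp} to $u_x$ at $\gamma(\lambda)$ and to $u_y$ at $\gamma(l-\lambda)$, we get
\[ \int_\lambda^{l-\lambda}b^2=l-2\lambda-u_x(\gamma(l-\lambda),t)+u_x(\gamma(\lambda),t)\le F+C\rho^2/\lambda . \]
Let $\sigma^*=\min\{\sigma,l-\sigma\}$. The set $\{\sigma^*\le\rho\}$ contributes at most $C\rho$ to $\int b$. By Cauchy--Schwarz, so does each set $\{\lambda\le\sigma^*\le2\lambda\}$ with $\lambda=2^j\rho\le\min\{l/2,\rho^2/F\}$ and $j\ge0$. There are at most $CN(l/\rho)$ such sets. On the remaining set $\int b^2\le CF$, and we apply Cauchy--Schwarz once more.
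\end{proof}

A second application of Lemma \ref{Lem:st} moves curves away from high curvature at small cost.

\begin{Lemma}\label{Lem:curve}
Let $I'=[s,s+h^2]$ with $0<h^2\le s$, let $a>0$, and put $\psi=\min\{1,a^2r^{-2}(\cdot,s)\}$. Any two distinct points $x,y$ are joined by a piecewise smooth curve $\gamma$ of $g_s$-length at most $3d_s(x,y)$ such that, with $L=\hat d_{I'}(x,y)$,
\[ \int(1+\psi(\gamma))\,|\gamma'|_s\le L+CaN(L/a)+Ca^2L/h^2 . \]
\end{Lemma}

\begin{proof}
Let $u$ be caloric, with $u(\cdot,s)$ the distance from $x$ in the metric $(1+\psi)^2g_s$. Then $|\nabla u|^2\le1+3\psi$ at time $s$. By Lemma \ref{Lem:weights}(a) we may take $q(w)=1+C\min\{1,a^2/w^2\}$ in Lemma \ref{Lem:st}. Choose $w=\min\{\sigma^*,\sqrt{a\sigma^*},h\}$, where $\sigma^*=\min\{\sigma,L-\sigma\}$. Then
\[ q(w)(1+Cw'^2)\le1+C\min\{1,a/\sigma^*\}+Ca^2/h^2 . \]
Integrating gives the stated bound for $u(y,s)$. Also $u(y,s)\le2d_s(x,y)$. Take a curve that nearly realizes $u(y,s)$.
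\end{proof}

Call a pair $(I,\ell)$ \emph{admissible} if $I=[t_1,t_2]$ with $t_1<t_2\le2t_1$, and $0<\ell^2\le t_1/2$.

\begin{Proposition}\label{Prop:local}
Every admissible pair satisfies $\Omega_I(\ell)\le C\eta\,\Phi(\ell/\eta)$, where $\eta=\eps|I|$.
\end{Proposition}

\begin{proof}
Let $\Lambda\ge1$ be the least constant for which this holds for all admissible pairs in the given flow. It is finite, because $\hat d_I\le e^{|I|\sup|\Ric|}d_t$ for $t\in I$. We show that, for all sufficiently small $\kappa>0$,
\begin{equation}\label{eq:Lambda}
\Lambda\le C\big(\sqrt\kappa\,\Lambda+\sqrt\Lambda+\kappa^{-3}\big),
\end{equation}
with $C$ independent of $\kappa$ and $\Lambda$. Fixing a small $\kappa$ then proves the proposition.

Fix an admissible pair, and write $N,\Psi,\Phi$ for the values of these functions at $\ell/\eta$. Put
\[ a=\kappa^{-1}\eta\Psi N . \]
If $\ell\le a$, then Lemma \ref{Lem:rough} gives $\Omega_I(\ell)\le Ca\le C\kappa^{-1}\eta\Phi$. So assume $\ell>a$. Let $x\ne y$ be points with $d_*:=\min_{t\in I}d_t(x,y)\le\ell$. We must bound $\hat d_I(x,y)-d_*$. Note that $d_I(x,y)\le C\ell$ by Lemma \ref{Lem:rough}.

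\emph{Step 1: choice of a chain.} Choose $I'=[s,s+\kappa|I|]\subset I$ containing a time at which $d_*$ is attained. The pair $(I',\ell)$ is admissible, so $\hat d_{I'}(x,y)\le d_*+C\sqrt\kappa\,\Lambda\eta\Phi$ by \eqref{eq:Phi}. Moreover
\[ aN\le\kappa^{-1}\eta\Phi,\qquad a^2\ell/|I'|=\kappa^{-3}\eps\ell\,\eta\Phi\le C\kappa^{-3}\eta\Phi . \]
So Lemma \ref{Lem:curve} provides a curve $\gamma:[0,l]\to M$ from $x$ to $y$, with unit speed at time $s$ and $l\le C\ell$, such that
\[ l+\int_0^l\psi(\gamma)\le d_*+E_0,\qquad E_0:=C(\sqrt\kappa\,\Lambda+\kappa^{-3})\eta\Phi . \]
Since $l\ge d_*$, we have $\int\psi(\gamma)\le E_0$.

Replace by a jump each component of $\{\sigma:r(\gamma(\sigma),s)<a\}$ that contains a point where $r\le a/2$. The total length of these components is at most $E_0$, as $\psi=1$ on them. Each has length at least $a/2\ge\eta/2$, unless it is all of $[0,l]$. By Lemma \ref{Lem:rough}, the jumps cost at most $C\min\{E_0,\ell\}$ in total.

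Let $G\subset[0,l]$ be the remaining set. On $G$ we have $r(\gamma,s)\ge a/2\ge\eta/(2\kappa)$. For small $\kappa$, Lemma \ref{Lem:rough} and \eqref{eq:ric} therefore give
\begin{equation}\label{eq:good}
r(\gamma,t)\ge c\,r(\gamma,s)\ge\eta,\qquad\tfrac12\le|\gamma'|_t\le2\qquad\text{on }G\times I .
\end{equation}
With $T_t=\gamma'/|\gamma'|_t$, set
\[ S=\int_I\int_G|\Ric_t(T_t,T_t)|\,|\gamma'|_t\,d\sigma\,dt . \]
Since $\partial_t|\gamma'|_t=-\Ric_t(T_t,T_t)|\gamma'|_t$, the arcs cost at most $l+S$. So the whole chain costs at most $d_*+E$, where $E:=CE_0+S$.

\emph{Step 2: the bound on $S$.} Fix $t\in I$ and fill in the jumps with minimizing $g_t$-geodesics. The resulting curve has $g_t$-length $l_t\le d_t(x,y)+E$, and $l_t\le C\ell$. Parametrize it by $g_t$-arclength.

For $\rho=\rho_k=2^{-k}\ell$, let $b_k$ be the function of Lemma \ref{Lem:b} for this curve and $J=[t-\rho^2,t]$. Let $Z_k$ be the part of $G$ where $r(\cdot,t)\le\rho$. By \eqref{eq:good}, $Z_k$ is empty unless $\rho\ge\eta$, which leaves at most $CN$ values of $k$. On $Z_k$ we have $a/2\le r(\cdot,s)\le C\rho$, hence $\psi\ge ca^2/\rho^2$. Thus
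\[ |Z_k|\le C\min\{\ell,\ E_0\rho^2/a^2\}. \]
The pair $(J,\ell/2)$ is admissible. By \eqref{eq:subadd} and \eqref{eq:Phi},
\[ \Omega_J(l_t)\le C\Lambda\eps\rho^2\,\Phi\big(\ell/(\eps\rho^2)\big)\le C\Lambda\eps\rho^2\Phi+C\Lambda\eta\Phi . \]
We insert this in Lemma \ref{Lem:b}. We use $|Z_k|\le C\ell$ for the term $\Lambda\eps\rho^2\Phi$, and the other bound on $|Z_k|$ for the remaining terms. As $\eps\ell\le C$ and $E_0\le E$, this gives
\[ \frac1{\rho_k}\int_{Z_k}b_k\le CN+C\sqrt{\Lambda\Phi}+\frac Ca\,(E+\Lambda\eta\Phi). \]
Now apply Proposition \ref{Prop:ric} at each point of $G$, where $\Psi(\ell/r)\le\Psi$. Integrating over $G$ and then over $I$, we obtain
\begin{align*}
S&\le C\eta+C\eta\Psi N\Big(N+\sqrt{\Lambda\Phi}+\frac{E+\Lambda\eta\Phi}a\Big)\\
&\le C\sqrt\Lambda\,\eta\Phi+C\kappa\,(E+\Lambda\eta\Phi).
\end{align*}
For small $\kappa$ the term $C\kappa E$ can be absorbed in $E=CE_0+S$. Hence
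\[ \hat d_I(x,y)-d_*\le E\le C\big(\sqrt\kappa\,\Lambda+\sqrt\Lambda+\kappa^{-3}\big)\eta\Phi . \]
Taking the supremum over $x,y$ and all admissible pairs gives \eqref{eq:Lambda}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm:main} and \ref{Thm:end}\textup{(a)}]
We may assume $t_1<t_2$. Since $\theta\le\sqrt A$, it suffices to prove \eqref{eq:main1} and \eqref{eq:main2} with $\omega=\theta\Phi(1/\theta)$.

Suppose first that $t_2\le2t_1$. Let $I=[t_1,t_2]$ and $\ell=\sqrt{t_1/2}$. Then $\eta/\ell$ is comparable to $\theta$, so Proposition \ref{Prop:local} and \eqref{eq:subadd} give
\[ \Omega_I(\lambda)\le C\omega(\lambda+\sqrt{t_2})\qquad\text{for all }\lambda>0 . \]
This implies \eqref{eq:main1}. Next we claim that
\[ d_{t_1}\le d_{t_2}+2\Omega_I(\lambda)+C(t_2-t_1)/\lambda . \]
If $d_{t_2}\le2\lambda$, this follows by bisecting a minimizing $g_{t_2}$-geodesic from $x$ to $y$. Otherwise let $x',y'$ be the points on that geodesic at distance $\lambda$ from $x$ and $y$. At time $t_2$,
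\[ d_{t_1}\le u_x(y')+u_y(y')\le u_x(x')+(d_{t_2}-2\lambda)+u_y(y'), \]
and the claim follows from \eqref{eq:comp}. Choosing $\lambda=\sqrt{(t_2-t_1)/\omega}$ gives \eqref{eq:main2}.

Now let $t_2>2t_1$. By continuity we may assume $t_1>0$. Cut $[t_1,t_2]$ at the times $2^{-k}t_2$. The $k$-th piece has $\theta_k\le\min\{1,C2^{-k/2}\}\theta$, so $\omega_k\le C2^{-k/4}\omega$ by \eqref{eq:Phi}. Summing the estimates \eqref{eq:main2} for the pieces gives \eqref{eq:main2}. Across the $k$-th piece, in either direction, $d_t+\sqrt{t_2}$ grows by a factor of at most $1+C\omega_k$. Since $\omega\le C$, the product of these factors is at most $1+C\omega$. This gives \eqref{eq:main1}.
\end{proof}

\section{Proof of Theorem \ref{Thm:end}(b)}
Rescaling $[0,t]$ to $[0,1]$ preserves \eqref{eq:hyp}, with $R_0t$ in place of $R_0$. So we may assume $t=1$. It suffices to show that $\int_\gamma|\Ric|\le C\eps(1+l)$ for every minimizing $g_1$-geodesic $\gamma$ of length $l$.

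Suppose that $r(z,1)\le\rho\le\frac12$. Point picking gives a point within distance $2\rho$ of $z$ at which $\frac12|\Rm|^{-1/2}\le r\le\rho$. By (P1) and $|\nabla\Rm|\le Cr^{-3}$, it follows that $\int_{B(z,1,3\rho)}|\Rm|^{n/2}\ge c$. Hence $C$ balls of radius $6\rho$ cover $\{r(\cdot,1)\le\rho\}$, and
\begin{equation}\label{eq:few}
|\{\sigma:r(\gamma(\sigma),1)\le\rho\}|\le C\rho .
\end{equation}

Let $e_j$ be the $L^{n/2}$-norm of $\Rm(\cdot,1)$ on $\{2^{-j-2}\le r\le2^{-j+1}\}$. Put $\mu=1/(4n)$ and
\[ \beta(\rho)=\sup_{j\ge0}\,(e_j+2^{-j})\min\{2^j\rho,(2^j\rho)^{-1}\}^\mu\qquad(0<\rho\le1). \]
Then $\beta(\rho)\ge\rho^\mu$ and $\beta(\rho')\le\beta(\rho)\max\{\rho/\rho',\rho'/\rho\}^\mu$. Also $\sum_j\beta(2^{-j})^n\le C$, since $\sum_je_j^{n/2}\le C$.

Apply the mean value inequality to $\Delta\Rm=\Rm*\Rm+\nabla^2\Ric$ and use \eqref{eq:ric}. This gives $r^2|\Rm|\le C\beta(r)$ at time $1$. Consequently, for $s\in[\frac12,1]$,
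\[ r^2|\Rm|\le CY,\qquad Y(z,s):=\beta(r(z,s))+\Big(\frac{1-s}{r(z,s)}\Big)^\mu . \]
Indeed, this is trivial if $1-s\ge c\,r(z,s)$. Otherwise it follows from Lemma \ref{Lem:rough} and the bound on $\partial_t\Rm$ in \eqref{eq:ric}.

We claim that $|\Ric|\le C\eps Y^i/r$ on $M\times[1-i'\mu,1]$, where $i'=n-i$, for $i=0,\dots,n$. The case $i=0$ is \eqref{eq:ric}. For the inductive step fix $(p,t)$ and put $\rho=r(p,t)$. For $s\le t$, the properties of $\beta$ give
\[ Y(\cdot,s)\le C\,Y(p,t)\big((r/\rho)^\mu+(\rho/r)^\mu\big)\big(1+(t-s)/\rho^2\big)^\mu . \]
Integrate $\square|\Ric|\le C|\Rm||\Ric|\le C\eps r^{-3}Y^i$ against $\nu_{p,t;s}$ over $[t-\mu,t]$. By Lemma \ref{Lem:weights}(a),
\[ |\Ric|(p,t)\le C\eps+C\eps Y(p,t)^i\int_0^\infty\frac{(1+\tau/\rho^2)^{3i\mu/2}}{(\rho^2+\tau)^{3/2}}\,d\tau\le\frac{C\eps Y(p,t)^i}\rho . \]
Here we used $i\mu\le\frac14$ and $Y(p,t)\ge\rho^\mu$. This proves the claim.

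For $i=n$ we get $|\Ric|\le C\eps\beta(r)^n/r$ at time $1$. By \eqref{eq:few},
\[ \int_\gamma|\Ric|\le C\eps l+C\eps\sum_j\beta(2^{-j})^n\le C\eps(1+l), \]
as required. \qed

\section{Proof of Theorem \ref{Thm:ex}}
By taking products with flat tori, we may assume $n=3$ in (a) and $n=5$ in (b).

\begin{proof}[Proof of \textup{(a)}]
Let $1/\rho$ be a large integer. On $(\IR/2\pi\mathbb Z)^3$ consider the metrics
\[ \phi^2dx^2+e^{2f}dy^2+e^{-2f}dz^2,\qquad\phi(x,0)=1,\quad f(x,0)=\rho\cos(x/\rho). \]
With $\partial_s=\phi^{-1}\partial_x$, the Ricci flow reads $\partial_tf=f_{ss}$ and $\partial_t\log\phi=2f_s^2$. The scalar curvature is $R=-2f_s^2$. Since $\min R$ does not decrease, $-2\le R\le0$. In dimension three this implies that the flow exists on $[0,1]$. The initial metrics are uniformly equivalent to a fixed flat metric, so they satisfy a uniform Sobolev inequality. Hence \eqref{eq:hyp} holds with $A$ independent of $\rho$.

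For $t\le\rho^2$ we have $\phi=1+O(\rho^2)$ and $|f_s|\le1$. An energy estimate then shows that $\rho^{-1}f(\rho x,\rho^2t)\to e^{-t}\cos x$ as $\rho\to0$, uniformly for $t\le1$. So $|f|\le\rho/2$ at time $t=\rho^2$.

The points $(\pi\rho,0,0)$ and $(\pi\rho,1,0)$ have $d_0\le e^{-\rho}$ and $d_t\ge e^{-\rho/2}$. Thus $d_t-d_0\ge ct^{1/2}$.

Next take $(0,0,0)$ and $(0,L,0)$ with $L^2=\rho/10$. Then $d_t\le e^{\rho/2}L$. At time $0$, a connecting curve inside $\{|x|\le\rho/2\}$ has length at least $e^{0.8\rho}L$. Any other connecting curve has length at least $(e^{-2\rho}L^2+\rho^2)^{1/2}\ge e^\rho L$. Thus $d_0-d_t\ge c\rho^{3/2}=ct^{3/4}$.
\end{proof}

For (b) we use an almost neutral mode of the instability found by Gregory and Laflamme \cite{GL}.

\begin{proof}[Proof of \textup{(b)}]
Let $X=\IR^2\times S^2$ carry the Riemannian Schwarzschild metric. It is Ricci flat, has bounded geometry and cubic volume growth, and is asymptotic to a flat $\IR^3\times S^1$. Its Lichnerowicz Laplacian $\Delta_L$ has an $L^2$-eigentensor $k_0$ with positive eigenvalue \cite{GPY,Ta}. We scale so that this eigenvalue is $1$. The trace and divergence of $k_0$ vanish, as they are $L^2$-solutions of $\Delta f=f$. Fix $o\in X$ with $k_0(o)\ne0$.

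Let $\rho$ be large, $\zeta=\rho^{-8}$ and $\xi^2=1-\rho^{-2}$. On $X\times\IR/(2\pi/\xi)\mathbb Z$, with the product metric $\bar g$, the tensor $k=e^{t/\rho^2}\cos(\xi x)k_0$ is trace free and divergence free. It satisfies $\partial_tk=\Delta_Lk=\rho^{-2}k$. All constants below are independent of $\rho$.

\emph{Step 1: an ancient flow.} We solve the Ricci--DeTurck equation $\partial_tH=\Delta_LH+Q(H)$ for $t\le0$ in the form $H=\zeta k+h$. Fix a large $m$. On unit time intervals, measure $H$ in $L^\infty W^{m+1,2}\cap L^2W^{m+2,2}$ and $Q$ in $L^2W^{m,2}$. For small arguments,
\[ \|Q(H)-Q(H')\|\le C(\|H\|+\|H'\|)\|H-H'\|. \]
Let $\Pi$ be the spectral projection of $\Delta_L$ onto $(-\infty,\frac32\rho^{-2}]$, and put
\[ Tf(t)=\int_{-\infty}^te^{(t-s)\Delta_L}\Pi f(s)\,ds-\int_t^0e^{(t-s)\Delta_L}(1-\Pi)f(s)\,ds . \]
Suppose that $\|f\|\le e^{2t/\rho^2}$ on each $[t-1,t]$. Then the spectral theorem and parabolic regularity give $\|Tf\|\le C\rho^2e^{t/\rho^2}$ there. Since $\zeta\rho^2$ is small, $h\mapsto TQ(\zeta k+h)$ is a contraction of the set $\{\|h\|\le C\zeta^2\rho^2e^{t/\rho^2}\}$. Its fixed point is smooth by parabolic regularity.

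The linear part of the DeTurck vector field vanishes on $k$, so this field is $O(\zeta^2\rho^2e^{t/\rho^2})$. Integrating it from $t=-\infty$ yields a smooth Ricci flow
\begin{equation}\label{eq:anc}
g_t=\bar g+\zeta k+O(\zeta^2\rho^4e^{t/\rho^2})\quad\text{in }C^4,
\end{equation}
which is asymptotic to $\bar g$ at spatial infinity.

\emph{Step 2: scalar curvature.} By \eqref{eq:anc},
\[ |\Ric|^2\le Ce^{2t/\rho^2}\big(\zeta^2\rho^{-4}|k_0|^2+\zeta^4\rho^8\big). \]
By cubic volume growth and \cite{LY}, there is a function $\phi\ge0$ on $X$, bounded in $C^2$, with $-\Delta\phi=|k_0|^2$. Then $\square(e^{2t/\rho^2}\phi)\ge e^{2t/\rho^2}(|k_0|^2-C\zeta)$. Since $\square R=2|\Ric|^2$ and $R\to0$ as $t\to-\infty$, the maximum principle gives
\[ 0\le R\le C\zeta^2\rho^{-4}+C\rho^2(\zeta^3\rho^{-4}+\zeta^4\rho^8)\le C\rho^{-20}. \]

\emph{Step 3: distances.} Lift the flow to $X\times\IR$. Let $L$ be the multiple of the period nearest to $\rho^{3/2}/\zeta$, and consider the points $(o,0)$ and $(o,L)$. Put $\tau=6\rho^2\log\rho$. As $k(\partial_x,\cdot)=0$, \eqref{eq:anc} gives $d_{-\tau}\le L(1+C\zeta^2\rho^{-2})$.

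Let $u$ be caloric with $u(\cdot,-\tau)=x$ and with $u-x$ bounded and periodic. Then $|\nabla u|^2\le1+C\zeta^2\rho^{-2}$. By \eqref{eq:anc}, $\nabla^2x=\frac12\zeta\partial_xk+O(\zeta^2\rho^4e^{t/\rho^2})$, and the leading term is trace free. It follows that $u-x=O(\zeta^2\rho^6)$ in $C^2$ for $t\in[-\rho^2,0]$. At these times $|\nabla^2u|^2\ge c\zeta^2\chi$, where $\chi$ is a bump function of fixed size near $(o,\pi/2)$ on the quotient.

On the quotient, solve $(\partial_t-\Delta_{\bar g})w=\chi$ with $w(\cdot,-\rho^2)=0$. Then $\|w\|_{C^2}\le C\rho^2$, so $\square w\le\chi+C\zeta\rho^2$. The lower heat kernel bound of \cite{LY} gives $w(\cdot,0)\ge c/\rho$ on $\{y\le\rho\}$, where $y=d_X(o,\cdot)$. Since $\square|\nabla u|^2=-2|\nabla^2u|^2$, the maximum principle gives, at time $0$,
\[ |\nabla u|^2\le1+C\zeta^2\rho^{-2}-c\zeta^2(w-C\zeta\rho^4)\le1-c\zeta^2/\rho\qquad\text{on }\{y\le\rho\}. \]
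The values of $u$ at our two points differ by $L$. So a connecting curve inside $\{y\le\rho\}$ has $g_0$-length at least $L+c\zeta\rho^{1/2}$.

If the curve reaches $y=\rho$, set $\beta=\rho/(2L)$. Use the function $u+\beta y$ up to that point and $u-\beta y$ afterwards. Since $\langle\nabla u,\nabla y\rangle=O(\zeta^2\rho^6)$, both have gradient at most $1+2\beta^2$ for large $\rho$. So the length is at least $(L+2\beta\rho)/(1+2\beta^2)\ge L+c\zeta\rho^{1/2}$. In either case,
\[ d_0-d_{-\tau}\ge c\zeta\rho^{1/2}=c\rho^{-15/2}. \]

Now rescale lengths by $C\rho^{-10}$, so that $|R|\le\frac12$. Two points at distance $O(\rho^{-1/2})$ then separate by at least $c\rho^{-35/2}$ in time $O(\rho^{-18}\log\rho)$. For $\alpha>\frac{35}{36}$ the H\"older quotient tends to infinity with $\rho$.

\emph{Step 4: closed manifolds.} Fix $\rho$ and keep the last unit of rescaled time. Close up the $x$-axis with a period larger than $10L$. Far out in $X$, interpolate from the initial metric to the flat one, and close up $\IR^3$ to a large torus. As the gluing radius tends to infinity, every pointed limit of these initial metrics is either the original one or flat.

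Consider a time interval on which the resulting flows have uniformly bounded curvature. By Hamilton's compactness theorem and uniqueness \cite{CZ}, every pointed limit flow is either $g_t$ or flat. So their suprema of $|\Rm|$ and $|R|$ are asymptotically at most those of $g_t$. By the doubling time estimate, this interval can be extended in steps of fixed size to the whole unit interval. For a large gluing radius the closed flows therefore satisfy $|R|\le1$, and the distances between our two points converge to those of Step 3.
\end{proof}

\begin{thebibliography}{LQSW}
\bibitem[BL]{BL} D. Bakry and M. Ledoux, \emph{A logarithmic Sobolev form of the Li--Yau parabolic inequality}, Rev. Mat. Iberoam. 22 (2006).
\bibitem[B18]{B18} R. Bamler, \emph{Convergence of Ricci flows with bounded scalar curvature}, Ann. of Math. 188 (2018).
\bibitem[B20]{B20} R. Bamler, \emph{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.
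\bibitem[BZ1]{BZ1} R. Bamler and Q. S. Zhang, \emph{Heat kernel and curvature bounds in Ricci flows with bounded scalar curvature}, Adv. Math. 319 (2017).
\bibitem[BZ2]{BZ2} R. Bamler and Q. S. Zhang, \emph{Heat kernel and curvature bounds in Ricci flows with bounded scalar curvature --- Part II}, Calc. Var. Partial Differential Equations 58 (2019); arXiv:1506.03154.
\bibitem[CZ]{CZ} B.-L. Chen and X.-P. Zhu, \emph{Uniqueness of the Ricci flow on complete noncompact manifolds}, J. Differential Geom. 74 (2006).
\bibitem[CN]{CN} T. Colding and A. Naber, \emph{Sharp H\"older continuity of tangent cones for spaces with a lower Ricci curvature bound and applications}, Ann. of Math. 176 (2012).
\bibitem[GL]{GL} R. Gregory and R. Laflamme, \emph{Black strings and $p$-branes are unstable}, Phys. Rev. Lett. 70 (1993).
\bibitem[GPY]{GPY} D. Gross, M. Perry and L. Yaffe, \emph{Instability of flat space at finite temperature}, Phys. Rev. D 25 (1982).
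\bibitem[HN]{HN} H.-J. Hein and A. Naber, \emph{New logarithmic Sobolev inequalities and an $\eps$-regularity theorem for the Ricci flow}, Comm. Pure Appl. Math. 67 (2014).
\bibitem[Ku]{Ku} K. Kuwada, \emph{Space-time Wasserstein controls and Bakry--Ledoux type gradient estimates}, arXiv:1308.5471.
\bibitem[LY]{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986).
\bibitem[LQSW]{LQSW} W.-Q. Li, Y. Qu, X. Song and L. Wu, \emph{Distance distortion, heat kernel estimates and backward pseudolocality for complete Ricci flows with bounded scalar curvature}, arXiv:2612.34941.
\bibitem[Li]{Li} Y. Li, \emph{Bi-Lipschitz heat coordinates and $L^1$-curvature estimates for Ricci flows}, arXiv:2612.28094.
\bibitem[OAI]{OAI} OpenAI, \emph{A closed Ricci flow with bounded scalar curvature and finite-time curvature blowup}, preprint (2026), github.com/openai/math.
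\bibitem[Si]{Si} M. Simon, \emph{Some integral curvature estimates for the Ricci flow in four dimensions}, Comm. Anal. Geom. 28 (2020).
\bibitem[Ta]{Ta} R. Takahashi, \emph{An ancient solution of the Ricci flow in dimension 4 converging to the Euclidean Schwarzschild metric}, arXiv:1206.5873.
\bibitem[W]{W} B. Wang, \emph{On the conditions to extend Ricci flow (II)}, Int. Math. Res. Not. (2012).
\end{thebibliography}

\end{document}
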